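\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher Hodge--Riemann relations and volume polynomials of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge--Riemann relations in degree two impose inequalities on intersection numbers of nef classes which do not follow from the theory of Lorentzian polynomials. We prove a sharp inequality of this kind, valid in the Chow ring of every matroid, and we give a Lorentzian quartic which violates it. Every Lorentzian polynomial of degree $d$ is a limit of volume polynomials of algebras with the K\"ahler package if and only if $d \le 3$. We also show that recognizing quartic volume polynomials of matroids, or of algebras with the K\"ahler package, is NP-hard.
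\end{abstract}

\maketitle

\section{Introduction}

Let $\mathrm{M}$ be a loopless matroid of rank $d+1$ on a set $E$. Its real \emph{Chow ring} $\underline{A}^{\bullet}(\mathrm{M})$ has a generator $h_F$ of degree $1$ for each nonempty flat $F$. The relations are $(h_F - h_{F \vee G})(h_G - h_{F \vee G}) = 0$, together with $h_F = 0$ when $\operatorname{rk}(F) = 1$. The top degree is $d$, and the degree map is given by the \emph{dragon Hall--Rado formula} \cite{BES,Lar}:
\begin{equation}\tag{dHR}\label{dHR}
\deg(h_{F_1} \dotsb h_{F_d}) = \begin{cases} 1 & \text{if } \operatorname{rk}(\bigvee_{i \in T} F_i) > |T| \text{ for every nonempty } T \subseteq [d], \\ 0 & \text{otherwise.}\end{cases}
\end{equation}
Inequalities between intersection numbers in this ring come from the following structure.

\begin{definition}
A \emph{K\"ahler algebra} of degree $d$ is a finite-dimensional commutative graded $\mathbb{R}$-algebra $A = A^0 \oplus \dotsb \oplus A^d$, with an isomorphism $\deg \colon A^d \to \mathbb{R}$ and a nonempty open convex cone of \emph{ample} classes in $A^1$, such that the following hold for all $k \le d/2$ and all ample $\lambda_0, \dotsc, \lambda_{d-2k}$.
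\begin{enumerate}
\item[(PD)] The pairing $A^k \times A^{d-k} \to \mathbb{R}$ given by $\deg(ab)$ is perfect.
\item[(HL)] Multiplication by $\lambda_1 \dotsb \lambda_{d-2k}$ is an isomorphism $A^k \to A^{d-k}$.
\item[(HR$_k$)] If $0 \ne a \in A^k$ and $a \lambda_0 \lambda_1 \dotsb \lambda_{d-2k} = 0$, then $(-1)^k \deg(a^2 \lambda_1 \dotsb \lambda_{d-2k}) > 0$.
\end{enumerate}
Limits of ample classes are called \emph{nef}. The \emph{volume polynomial} of nef classes $y_1, \dotsc, y_n$ is $\deg((t_1y_1 + \dotsb + t_ny_n)^d)$.
\end{definition}

By \cite{AHK} and \cite{Cat}, $\underline{A}^{\bullet}(\mathrm{M})$ is a K\"ahler algebra, and each $h_F$ is nef \cite{BES}. We call the volume polynomials of nef classes in these rings \emph{volume polynomials of matroids}. K\"ahler algebras also arise from simple polytopes \cite{McM,Tim} and compact K\"ahler manifolds \cite{DN}.

For $d \ge 2$, let $\mathrm{K}^d_n$ be the closure of the set of volume polynomials of $n$ nef classes in K\"ahler algebras of degree $d$. A form of degree $d$ is \emph{strictly Lorentzian} if its coefficients are all positive and each of its partial derivatives of order $d-2$ has signature $(+,-,\dotsc,-)$. Limits of such forms are \emph{Lorentzian} \cite{BH}. Let $\mathrm{L}^d_n$ be the set of Lorentzian polynomials of degree $d$ in $n$ variables. The relations (HR$_0$) and (HR$_1$) imply that $\mathrm{K}^d_n \subseteq \mathrm{L}^d_n$.

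We ask whether the rest of the K\"ahler package says anything more about volume polynomials. The hypothesis of (HR$_2$) is an equation in $A$, and it usually cannot be tested using only the intersection numbers of $y_1, \dotsc, y_n$. Our first result extracts from (HR$_2$) an inequality which involves only these numbers.

Fix a form $f(t_1, \dotsc, t_n)$ of degree $d$. Set $x_i = \partial/\partial t_i$ and $\ell = x_1 + \dotsb + x_n$. For a form $p \in \mathbb{R}[x_1, \dotsc, x_n]$ of degree $k \le d$, set
$$\langle p \rangle = \frac{1}{d!}\, p \, \ell^{d-k} f.$$
If $f$ is the volume polynomial of $y_1, \dotsc, y_n$, then $\langle p \rangle$ is the degree of $p\ell^{d-k}$ evaluated at $x_i = y_i$.

\begin{theorem}\label{thm:ineq}
Let $f \in \mathrm{K}^d_n$ with $d \ge 4$. Let $\omega$ be a quadratic form in $x_1, \dotsc, x_n$, and let $v_{ij}$ be linear forms such that
$$\ell \omega = \sum_{i,j=1}^n x_ix_jv_{ij} \quad \text{and} \quad \langle x_ix_jv_{ij} \rangle = 0 \text{ for all } i, j.$$
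Then
\begin{equation}\label{eq:main}
\langle \omega^2 \rangle \ge \frac{d}{d-2} \sum_{i,j=1}^n \langle x_ix_jv_{ij}^2 \rangle.
\end{equation}
For each $d$, there is a volume polynomial of a matroid and a choice of $\omega$ and the $v_{ij}$ for which the two sides are equal and nonzero.
\end{theorem}

For Lorentzian polynomials, \eqref{eq:main} is false with any constant in place of $d/(d-2)$. This gives the following.

\begin{theorem}\label{thm:gap}
Let $d \ge 2$.
\begin{enumerate}
\item If $d \le 3$ or $n \le 2$, then $\mathrm{K}^d_n = \mathrm{L}^d_n$.
\item If $d \ge 4$ and $n \ge 4$, then $\mathrm{K}^d_n \ne \mathrm{L}^d_n$. Explicitly,
$$f_d = 8 \cdot 3^d (t_1 + t_2 + t_3 + t_4)^d - 2(3t_2 + 2t_3 + t_4)^d - 2(3t_1 + 2t_3 + t_4)^d - (t_3 - t_4)^d$$
is Lorentzian and does not lie in $\mathrm{K}^d_n$. In particular, it is not a limit of volume polynomials of matroids.
\end{enumerate}
\end{theorem}

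By \eqref{dHR}, the basis generating polynomial of a matroid is a volume polynomial, so (HR$_2$) gives a correlation inequality for random bases. Given a probability distribution on the $r$-element subsets of $E$, let $e_1, \dotsc, e_r$ be a uniformly random ordering of a random subset.

\begin{corollary}\label{cor:bases}
Let $\mathrm{M}$ be a matroid of rank $r \ge 4$ with positive weights on $E$, and choose a basis with probability proportional to the product of its weights. Let $g \colon E^2 \to \mathbb{R}$ and $v \colon E^3 \to \mathbb{R}$ be such that $v$ and $(i,j,k) \mapsto g(i,j)$ have the same symmetrization, and $\mathbb{E}[v(e_1,e_2,e_3) \mid e_1, e_2] = 0$. Then
$$\mathbb{E}[g(e_1,e_2)\,g(e_3,e_4)] \ge \frac{r}{r-2}\, \mathbb{E}[v(e_1,e_2,e_3)\,v(e_1,e_2,e_4)].$$
This fails for a distribution on the $4$-element subsets of a $16$-element set whose generating polynomial is Lorentzian. That polynomial cannot be obtained from basis generating polynomials of matroids by nonnegative linear substitutions, partial derivatives, and limits.
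\end{corollary}

Next we determine exactly what the K\"ahler package imposes on a family of quartics near a fourth power. For a function $\mu \colon \{0,1\}^m \to \mathbb{R}$, define a quartic in $2m+1$ variables by
$$q_\mu = \Big(t_0 + \sum_{i=1}^m (t_{i,0} + t_{i,1})\Big)^4 - \sum_{\sigma \in \{0,1\}^m} \mu(\sigma) \, (t_{1,\sigma_1} + \dotsb + t_{m,\sigma_m})^4.$$
Knowing $q_\mu$ is equivalent to knowing the moments of $\mu$ of order at most $4$.

\begin{theorem}\label{thm:moments}
Suppose that $\sum_\sigma \mu(\sigma) \le 8^{-m}$. The following are equivalent.
\begin{enumerate}
\item $q_\mu$ is a volume polynomial of a matroid.
\item $q_\mu$ is a volume polynomial of a K\"ahler algebra.
\item $q_\mu = q_\nu$ for some nonnegative function $\nu$.
\end{enumerate}
\end{theorem}

One can test whether a quartic is Lorentzian in polynomial time. Unless $\mathrm{P} = \mathrm{NP}$, there is no such test for volume polynomials.

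\begin{corollary}\label{cor:NP}
Let $\mathcal{S}$ be a set of quartic volume polynomials of K\"ahler algebras which contains all quartic volume polynomials of matroids. Deciding whether a rational quartic lies in $\mathcal{S}$ is NP-hard under Turing reductions.
\end{corollary}

We now compare these statements with earlier work. The log-concavity theorem of \cite{AHK} is deduced from (HR$_1$), and (HR$_1$) can be proved on its own using Lorentzian polynomials \cite{BES,BL,Ros}. The higher relations require different arguments; a recent one, based on a monomial basis, is in \cite{Bac}. Van Handel used (HR$_2$) to disprove a conjectured inequality for mixed volumes \cite{vH}. We are not aware of an earlier inequality which holds on $\mathrm{K}^d_n$ and fails on $\mathrm{L}^d_n$.

The problem of deciding which Lorentzian polynomials come from convex bodies or projective varieties is surveyed in \cite{Huh26}. For two convex bodies it was solved by Shephard \cite{She}, and Theorem~\ref{thm:gap}(1) follows quickly from his theorem and \cite{BH}. Huh gave a Lorentzian cubic which does not come from either source \cite{Huh23}; see also \cite{Men}. It violates the reverse Khovanskii--Teissier inequality \cite{LX,JL}. The proofs of that inequality use convex bodies or varieties, and by Theorem~\ref{thm:gap}(1) it cannot be deduced from the K\"ahler package. The polynomials $f_d$ satisfy it; see Remark~\ref{rem:rKT}.

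Husi\'c, Loho, Smith, and V\'egh showed that some valuated matroids cannot be built from matroids by induction and contraction, and they applied this to Lorentzian polynomials over Puiseux series \cite{HLSV}. The last statement of Corollary~\ref{cor:bases} is a real counterpart in which limits over arbitrarily large matroids are allowed. The hardness of moment problems on the cube goes back to Pitowsky \cite{Pit}.

Several questions are left open. We do not treat $n = 3$ when $d \ge 4$, and we do not know whether every Lorentzian cubic is a limit of volume polynomials of matroids. Theorem~\ref{thm:moments} and Corollary~\ref{cor:NP} concern volume polynomials themselves, and we do not prove them for limits. We also do not know whether (HR$_k$) gives further inequalities for $k \ge 3$.

\medskip
To prove Theorem~\ref{thm:ineq}, we split $\omega$ into a primitive class and a multiple $\ell\eta$ of $\ell$. The first part is controlled by (HR$_2$). The class $\eta$ need not be in the span of the $y_i$, but we can bound it by applying (HR$_1$) on each product $y_iy_j$, with a constant that does not depend on $A$. To prove Theorem~\ref{thm:moments}, we use (HR$_2$) to show that the nef classes act as commuting orthogonal projections on a subquotient of $A^1$. Their joint spectral measure is $\nu$.

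\medskip
Section~\ref{sec:2} contains the proofs of Theorem~\ref{thm:ineq}, Theorem~\ref{thm:gap}, and Corollary~\ref{cor:bases}. Section~\ref{sec:3} contains the proofs of Theorem~\ref{thm:moments} and Corollary~\ref{cor:NP}.

\subsection*{Notation}
The letter $A$ always denotes a K\"ahler algebra of degree $d$. If $L = \sum a_it_i$ and $v = \sum b_ix_i$, we write $L(v) = \sum a_ib_i$. If $f = \sum_k c_kL_k^d$ and $v_1, \dotsc, v_d$ are linear forms, then
\begin{equation}\label{eq:powers}
\langle v_1 \dotsb v_d \rangle = \sum_k c_k L_k(v_1) \dotsb L_k(v_d).
\end{equation}

\section{Proof of Theorem~\ref{thm:ineq} and Theorem~\ref{thm:gap}}\label{sec:2}

\subsection{Nef classes}

We start with two standard lemmas. We will use that a form with all coefficients positive is Lorentzian if each partial derivative of order $d-2$ has at most one positive eigenvalue \cite[Theorem 2.25]{BH}. By (HR$_0$), a product of $d$ nef classes has nonnegative degree.

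\begin{lemma}\label{lem:index}
Let $s$ be a product of $d-2$ nef classes, and let $y, v \in A^1$ satisfy $\deg(sy^2) > 0$ and $\deg(syv) = 0$. Then $\deg(sv^2) \le 0$. If equality holds, then $sv = 0$.
\end{lemma}

\begin{proof}
By (HR$_1$) and continuity, the form $(a,b) \mapsto \deg(sab)$ on $A^1$ has at most one positive eigenvalue, so it is negative semidefinite on $y^\perp$. An isotropic vector $v \in y^\perp$ is therefore orthogonal to $y^\perp$ as well as to $y$. Then $sv = 0$ by (PD).
\end{proof}

\begin{lemma}\label{lem:operations}
We have $\mathrm{K}^d_n \subseteq \mathrm{L}^d_n$. The sets $\mathrm{K}^d_n$ are preserved by nonnegative linear substitutions, and partial derivatives map $\mathrm{K}^d_n$ to $\mathrm{K}^{d-1}_n$ for $d \ge 3$.
\end{lemma}

\begin{proof}
It suffices to consider the volume polynomial $f$ of ample classes $y_1, \dotsc, y_n$. Then $f$ is Lorentzian by (HR$_0$) and (HR$_1$). The claim about substitutions holds because nonnegative combinations of the $y_i$ are nef.

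Let $A' = A/\operatorname{ann}(y_i)$, with the degree map $a \mapsto \deg(y_ia)$ and the image of the ample cone. It satisfies (PD) with top degree $d-1$. For $k \le (d-1)/2$, we have $(A')^k = A^k$ by (HL). The conditions (HL) and (HR$_k$) for $A'$ are the corresponding conditions for $A$ with $\lambda_1 = y_i$. So $A'$ is a K\"ahler algebra, and the volume polynomial of $y_1, \dotsc, y_n$ in $A'$ is $\frac{1}{d}\,\partial f/\partial t_i$.
\end{proof}

\begin{lemma}\label{lem:bases}
If $\mathrm{M}$ has rank $r$, then $r!\sum_{B} \prod_{e \in B} t_e$, where $B$ ranges over the bases of $\mathrm{M}$, is a volume polynomial of a matroid.
\end{lemma}

\begin{proof}
Delete the loops of $\mathrm{M}$, assigning the zero class to each of them, and add a coloop $\ast$. Let $F_e$ be the flat spanned by $e$ and $\ast$. By \eqref{dHR}, $\deg(h_{F_{e_1}} \dotsb h_{F_{e_r}})$ is $1$ if $\{e_1, \dotsc, e_r\}$ is a basis of $\mathrm{M}$ and is $0$ otherwise.
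\end{proof}

\subsection{The inequality}

We first consider the volume polynomial of ample classes. We denote these classes by $x_1, \dotsc, x_n$, and we extend the bracket to $A$ by setting $\langle a \rangle = \deg(a\ell^{d-k})$ for $a \in A^k$. For a monomial $p$ in the $x_i$ of degree at most $d-2$, define a symmetric bilinear form on $A^1$ by
$$\Delta_p(v,w) = \frac{\langle pv \rangle \langle pw \rangle}{\langle p \rangle} - \langle pvw \rangle,$$
and set $\Delta_p(v) = \Delta_p(v,v)$. Adding a multiple of $\ell$ to $v$ does not change $\Delta_p(v,w)$, and $\Delta_p(v,w) = -\langle pvw \rangle$ when $\langle pv \rangle = 0$. So $\Delta_p$ is positive semidefinite by Lemma~\ref{lem:index}.

The next lemma is in the spirit of the local-to-global estimates for random walks on simplicial complexes, as in \cite{AL}. We need it for all of $A^1$, and not only for the span of the $x_i$.

\begin{lemma}\label{lem:variance}
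Let $p$ be a monomial of degree $d-k$, where $k \ge 3$. For every $\eta \in A^1$,
$$\sum_{i=1}^n \Delta_{px_i}(\eta) \le \frac{k}{k-1}\, \Delta_p(\eta).$$
\end{lemma}

\begin{proof}
After adding a multiple of $\ell$ to $\eta$, we may assume that $\langle p\eta \rangle = 0$. Set
$$\varphi_i = \frac{\langle px_i\eta \rangle}{\langle px_i \rangle}, \qquad u = \sum_i \varphi_ix_i, \qquad T = \sum_i \varphi_i^2 \langle px_i \rangle.$$
Then $\sum_i \Delta_{px_i}(\eta) = \Delta_p(\eta) + T$. We also have $\langle pu \rangle = \langle p\eta \rangle = 0$ and $T = \langle pu\eta \rangle = -\Delta_p(u,\eta)$. Because products of ample classes have positive degree,
$$0 \le \sum_{i_1, \dotsc, i_k} (\varphi_{i_1} + \dotsb + \varphi_{i_k})^2 \deg(p\,x_{i_1} \dotsb x_{i_k}) = kT + k(k-1)\langle pu^2 \rangle.$$
This says that $\Delta_p(u) \le T/(k-1)$. By the Cauchy--Schwarz inequality, $T^2 \le \Delta_p(u)\Delta_p(\eta)$. Therefore $T \le \Delta_p(\eta)/(k-1)$.
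\end{proof}

\begin{proposition}\label{prop:ample}
Inequality \eqref{eq:main} holds when $f$ is the volume polynomial of ample classes.
\end{proposition}

\begin{proof}
By (HL), there is $\eta \in A^1$ with $\ell^{d-2}\eta = \ell^{d-3}\omega$. In particular, $\langle \omega\eta \rangle = \langle \eta^2 \rangle$. As $\ell^{d-3}(\omega - \ell\eta) = 0$, the relation (HR$_2$) gives
$$0 \le \langle (\omega - \ell\eta)^2 \rangle = \langle \omega^2 \rangle - \langle \eta^2 \rangle.$$
We have $\langle \eta \rangle = \langle \omega \rangle = \sum_{i,j} \langle x_ix_jv_{ij} \rangle = 0$. So, setting $N = \Delta_1(\eta)$, we have $N = -\langle \eta^2 \rangle$ and $\langle \omega^2 \rangle \ge -N$.

Set $S = \sum_{i,j} \Delta_{x_ix_j}(v_{ij}) = -\sum_{i,j} \langle x_ix_jv_{ij}^2 \rangle$. Applying Lemma~\ref{lem:variance} with $k = d-1$ and then with $k = d$, we get
$$\sum_{i,j} \Delta_{x_ix_j}(\eta) \le \frac{d-1}{d-2} \sum_i \Delta_{x_i}(\eta) \le \frac{d}{d-2}\, N.$$
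The Cauchy--Schwarz inequality now gives
$$N = -\langle \omega\eta \rangle = -\sum_{i,j} \langle x_ix_jv_{ij}\eta \rangle = \sum_{i,j} \Delta_{x_ix_j}(v_{ij},\eta) \le \Big(\frac{d}{d-2}\, SN\Big)^{1/2}.$$
Therefore $N \le \frac{d}{d-2}S$, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Write $f$ as the limit of a sequence of volume polynomials of ample classes, with brackets $\langle \cdot \rangle_s$. For each $s$, set
$$\tau_{ij} = \frac{\langle x_ix_jv_{ij} \rangle_s}{\langle x_ix_j \rangle_s}, \qquad v'_{ij} = v_{ij} - \tau_{ij}\ell, \qquad \omega' = \omega - \sum_{i,j} \tau_{ij}x_ix_j.$$
Then $\ell\omega' = \sum x_ix_jv'_{ij}$ and $\langle x_ix_jv'_{ij} \rangle_s = 0$, so Proposition~\ref{prop:ample} applies to $\omega'$ and the $v'_{ij}$.

Each $\tau_{ij}$ is a weighted average of the coefficients of $v_{ij}$, so after passing to a subsequence it converges. If $\langle x_ix_j \rangle > 0$, then its limit is $0$. If $\langle x_ix_j \rangle = 0$, then $x_ix_jf = 0$ because $f$ has nonnegative coefficients, and $\tau_{ij}$ does not affect the limit of either side of the inequality. Taking the limit gives \eqref{eq:main}.

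For the last statement, take $f = d!\,t_1 \dotsb t_d$, which is a volume polynomial of a matroid by Lemma~\ref{lem:bases}. Choose a nonzero $\eta = \sum \varphi_ix_i$ with $\sum \varphi_i = 0$, so $\langle \eta^2 \rangle < 0$. Set $\kappa = d/(d-2)$, and set
$$v_{ij} = \eta + \frac{\varphi_i + \varphi_j}{d-2}\,\ell \quad \text{and} \quad \omega = \kappa\ell\eta.$$
Then $\langle x_ix_jv_{ij} \rangle = 0$ and $\sum x_ix_jv_{ij} = \kappa\ell^2\eta = \ell\omega$. We have $\langle \omega^2 \rangle = \kappa^2\langle \eta^2 \rangle$ and $\sum \langle x_ix_jv_{ij}^2 \rangle = \sum \langle x_ix_jv_{ij}\eta \rangle = \kappa\langle \eta^2 \rangle$, so equality holds.
\end{proof}

\subsection{Lorentzian polynomials which violate the inequality}

Set
$$L_0 = t_1 + t_2 + t_3 + t_4, \quad L_1 = 3t_2 + 2t_3 + t_4, \quad L_2 = 3t_1 + 2t_3 + t_4, \quad L_3 = t_3 - t_4.$$
Then $f_d = 8 \cdot 3^dL_0^d - 2L_1^d - 2L_2^d - L_3^d$ and $L_3 = L_1 + L_2 - 3L_0$.

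\begin{proposition}\label{prop:lorentzian}
For $d \ge 4$, the polynomial $f_d$ is Lorentzian, and $6 \cdot 3^d \le \langle p \rangle \le 8 \cdot 3^d$ for every monomial $p$ of degree $d$ in $x_1, \dotsc, x_4$.
\end{proposition}

\begin{proof}
For a monomial $p$, let $\alpha$, $\beta$, and $\gamma$ be the products of the values of $L_1$, $L_2$, and $L_3$ on the factors of $p$. Then $\alpha, \beta \ge 0$. If $p$ is divisible by $x_1$ or $x_2$, then $\alpha\beta = \gamma = 0$. Otherwise $\alpha = \beta \ge 1$ and $\gamma = \pm 1$.

Suppose that $p$ has degree $d$. By \eqref{eq:powers}, $\langle p \rangle = 8 \cdot 3^d - (2\alpha + 2\beta + \gamma)$. The term in parentheses lies in $[0, 2 \cdot 3^d]$ in the first case and in $[3, 2^{d+2} + 1]$ in the second. This gives the bounds, and it shows that all coefficients of $f_d$ are positive.

Suppose that $p$ has degree $d-2$. On the hyperplane $L_0 = 0$, the quadratic form $pf_d$ is a positive multiple of
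$$-2\alpha L_1^2 - 2\beta L_2^2 - \gamma(L_1 + L_2)^2.$$
This is negative semidefinite in both cases, as $(L_1 + L_2)^2 \le 2L_1^2 + 2L_2^2$. So $pf_d$ has at most one positive eigenvalue.
\end{proof}

\begin{proposition}\label{prop:violation}
Let $f = c_0L_0^4 + c_1L_1^4 + c_2L_2^4 + c_3L_3^4$. There are $\omega$ and $v_{ij}$ with $\ell\omega = \sum x_ix_jv_{ij}$ such that $\langle x_ix_jv_{ij} \rangle = \langle x_ix_jv_{ij}^2 \rangle = 0$ for all $i, j$ and $\langle \omega^2 \rangle = 81c_3$. In particular, if $f \in \mathrm{K}^4_4$, then $c_3 \ge 0$.
\end{proposition}

\begin{proof}
Set $u = x_1 + 2x_2 - 3x_4$, $z = 2x_1 + x_2 - 3x_4$, and $\delta = x_3 + x_4 - x_1 - x_2$. The values of the $L_k$ are as follows.
$$\begin{array}{c|ccccc}
 & x_1 & x_2 & u & z & \delta \\ \hline
L_0 & 1 & 1 & 0 & 0 & 0 \\
L_1 & 0 & 3 & 3 & 0 & 0 \\
L_2 & 3 & 0 & 0 & 3 & 0 \\
L_3 & 0 & 0 & 3 & 3 & 0
\end{array}$$
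So $x_1u$, $x_2z$, and $\delta$ annihilate $f$. Set $\omega = uz$. By \eqref{eq:powers}, $\langle \omega^2 \rangle = 81c_3$. Because $\ell = 2x_1 + 2x_2 + \delta$, we have
$$\ell\omega = 2z \cdot x_1u + 2u \cdot x_2z + uz \cdot \delta.$$
Expand the first factor of each of the three terms into monomials. This writes $\ell\omega$ as $\sum x_ix_jv_{ij}$, where $v_{1j} \in \operatorname{span}(u,\delta)$, $v_{2j} \in \operatorname{span}(z,\delta)$, and $v_{3j}, v_{4j} \in \operatorname{span}(\delta)$. Each $x_iv_{ij}$ annihilates $f$, which gives the required vanishing. The last statement follows from Theorem~\ref{thm:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We first prove (2). By Proposition~\ref{prop:lorentzian}, $f_d$ is Lorentzian, and it remains so when viewed as a polynomial in $n \ge 4$ variables. If $f_d \in \mathrm{K}^d_n$, then $x_3^{d-4}f_d \in \mathrm{K}^4_4$ by Lemma~\ref{lem:operations}. This quartic has the form in Proposition~\ref{prop:violation} with $c_3 = -d!/4!$, which is a contradiction.

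For (1), it suffices to show that each strictly Lorentzian $f$ lies in $\mathrm{K}^d_n$. Suppose that $d \le 3$. Let $A = \mathbb{R}[x_1, \dotsc, x_n]/\operatorname{ann}(f)$, with the degree map $\langle \cdot \rangle$ and with the positive orthant as ample cone. Then (PD) holds by construction, and the conditions for $k=0$ hold because $f$ has positive coefficients. At each point of the positive orthant, the Hessian of $f$ is nonsingular and has exactly one positive eigenvalue \cite[Theorem 2.16]{BH}. As $d \le 3$, this gives the conditions for $k = 1$, and there are no others. So $A$ is a K\"ahler algebra, and $f$ is the volume polynomial of $x_1, \dotsc, x_n$.

Suppose that $n \le 2$. We may assume that $n = 2$. The sequence $\langle x_1^kx_2^{d-k} \rangle$ is positive and log-concave, so it is the sequence of mixed volumes of two convex bodies in $\mathbb{R}^d$ \cite{She}. These bodies can be approximated by pairs of simple polytopes with a common normal fan. Such polytopes are ample classes in a K\"ahler algebra whose degree map computes mixed volumes \cite{McM,Tim}.
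\end{proof}

\begin{remark}\label{rem:rKT}
The reverse Khovanskii--Teissier inequality states that
$$\langle a^d \rangle \langle b^kc^{d-k} \rangle \le \binom{d}{k} \langle b^ka^{d-k} \rangle \langle a^kc^{d-k} \rangle$$
for nonnegative combinations $a, b, c$ of the $x_i$ and $0 < k < d$. By Proposition~\ref{prop:lorentzian}, $f_d$ satisfies this with $(4/3)^2$ in place of $\binom{d}{k}$. So Theorem~\ref{thm:ineq} does not follow from the Lorentzian property and this inequality together.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bases}]
Let $f$ be the generating polynomial of a probability distribution on the $r$-element subsets of $E$. Then $\langle x_{i_1} \dotsb x_{i_k} \rangle$ is the probability that $(e_1, \dotsc, e_k) = (i_1, \dotsc, i_k)$. Set $\omega = \sum g(i,j)x_ix_j$ and $v_{ij} = \sum_k v(i,j,k)x_k$. The hypotheses on $g$ and $v$ become the hypotheses on $\omega$ and the $v_{ij}$ in Theorem~\ref{thm:ineq}, and the claimed inequality becomes \eqref{eq:main}. For a weighted matroid, $f \in \mathrm{K}^r_{|E|}$ by Lemma~\ref{lem:bases} and Lemma~\ref{lem:operations}. This proves the inequality.

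Now take four copies of each of the variables $t_1, \dotsc, t_4$. Let $\tilde{f}$ be obtained from $f_4$ by replacing each power $t_i^k$ by the $k$th elementary symmetric polynomial in the copies of $t_i$, divided by $\binom{4}{k}$. This polarization is multiaffine, and it is Lorentzian by \cite[Proposition 3.1]{BH}. After scaling, it is the generating polynomial of a distribution. Say that the copies of $t_i$ have type $i$. The probability that $e_1, \dotsc, e_4$ have types $i_1, \dotsc, i_4$ is proportional to the bracket $\langle x_{i_1} \dotsb x_{i_4} \rangle$ of $f_4$. By symmetry, the distribution of the type of $e_3$ given $e_1, e_2$ depends only on their types. So the forms in Proposition~\ref{prop:violation}, viewed as functions of the types, give $g$ and $v$ which satisfy the hypotheses and violate the inequality.

Finally, $\tilde{f}$ specializes to $f_4$, so it is not in $\mathrm{K}^4_{16}$. The last statement follows from Lemma~\ref{lem:bases} and Lemma~\ref{lem:operations}.
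\end{proof}

\section{Volume polynomials and moments}\label{sec:3}

In the next two subsections, $A$ has degree $4$, and $q_\mu$ is the volume polynomial of nef classes $h$ and $y_{i,\epsilon}$, corresponding to the variables $t_0$ and $t_{i,\epsilon}$. Let $\mathcal{Y}$ be the family of the $2m$ classes $y_{i,\epsilon}$, and let $V$ be the span of $h$ and $\mathcal{Y}$. For $y = y_{i,\epsilon}$, set $y' = y_{i,1-\epsilon}$ and $u_y = h - y$.

Every monomial of degree $4$ in $h$ and $\mathcal{Y}$ which is divisible by $h$ has degree $1$. Replacing some of its factors by ample classes keeps the degree positive, because the ample cone is open.

\subsection{Relations in degree two}

We first turn numerical relations into relations in $A$.

\begin{lemma}\label{lem:relations}
For every $y \in \mathcal{Y}$, we have $hu_y = 0$ and $yu_{y'} = 0$. The class $y + y'$ does not depend on $y$.
\end{lemma}

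\begin{proof}
Let $x \in \{h\} \cup \mathcal{Y}$, and let $u \in V$ satisfy $\deg(xuab) = 0$ for all $a, b \in V$. We claim that $xu = 0$. For $a \in \{h\} \cup \mathcal{Y}$, we have $\deg(xah^2) > 0$ and $\deg(xahu) = \deg(xau^2) = 0$, so $xau = 0$ by Lemma~\ref{lem:index}. Thus $xu$ is killed by $V$. For an ample class $\lambda$, we then have $\deg(x\lambda hu) = \deg(x\lambda u^2) = 0$, and Lemma~\ref{lem:index} gives $\lambda xu = 0$. As $\deg((xu)^2) = 0$, the claim follows from (HR$_2$).

By \eqref{eq:powers}, the claim applies to the pairs $(h, u_y)$ and $(y, u_{y'})$. It also applies to $(x, \delta)$ for every $x$, where $\delta = (y + y') - (z + z')$ with $y, z \in \mathcal{Y}$. So $\deg(\lambda^2h\delta) = \deg(\lambda^2\delta^2) = 0$. Then $\lambda^2\delta = 0$ by Lemma~\ref{lem:index}, and $\delta = 0$ by (HL).
\end{proof}

For the rest of this section, $\ell$ denotes the nef class $y + y'$. Set $W = \{w \in A^1 : hw = 0\}$, so $u_y \in W$. Because $yy' = yh$, we have
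\begin{equation}\label{eq:idempotent}
y^2w = \ell yw \quad \text{for all } y \in \mathcal{Y} \text{ and } w \in W.
\end{equation}
If $a$ and $b$ are ample, then the form $(v,w) \mapsto -\deg(abvw)$ is positive definite on $W$ by Lemma~\ref{lem:index} and (HL). It is therefore positive semidefinite when $a$ and $b$ are nef.

\subsection{Commuting projections}

The next lemma is a form of the Hodge--Riemann relations relative to $h$, which appear in the decomposition theorem \cite{dCM,AHL}. We give a direct proof.

\begin{lemma}\label{lem:relative}
Let $\lambda$ be ample. If $\omega \in A^2$ satisfies $h\omega = 0$ and $\deg(\lambda\omega w) = 0$ for all $w \in W$, then $\deg(\omega^2) \ge 0$.
\end{lemma}

\begin{proof}
We claim that the kernel of $h\lambda \colon A^1 \to A^3$ is $W$. If $h\lambda w = 0$, then $\deg(h^2\lambda w) = 0$, so $\deg(h^2w^2) \le 0$ by Lemma~\ref{lem:index}. Then $hw = 0$ by (HR$_2$), as claimed.

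By (PD), the image of this map is the orthogonal complement of $W$. So $\lambda\omega = h\lambda\zeta$ for some $\zeta \in A^1$. Applying (HR$_2$) to $\omega - h\zeta$ and using that $h\omega = 0$, we get
$$\deg(\omega^2) + \deg(h^2\zeta^2) \ge 0.$$
We have $\deg(h^2\lambda\zeta) = \deg(h\lambda\omega) = 0$, so $\deg(h^2\zeta^2) \le 0$ by Lemma~\ref{lem:index}.
\end{proof}

The class $\ell$ need not be ample, so we need a limiting version. Let $\Omega$ be the vector space of all $\omega \in \sum_{y \in \mathcal{Y}} yW$ such that $\deg(\ell\omega w) = 0$ for all $w \in W$.

\begin{lemma}\label{lem:nef}
For every $\omega \in \Omega$, we have $\deg(\omega^2) \ge 0$.
\end{lemma}

\begin{proof}
Write $\omega = \sum_y yw_y$ with $w_y \in W$, and fix an ample class $\lambda$. For $s > 0$, set $\lambda_s = \ell + s\lambda$, and define a norm on $W$ by $\|w\|_s^2 = -\deg(\lambda_s^2w^2)$. There is a unique $\eta_s \in W$ such that
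$$\deg(\lambda_s^2\eta_sw) = \deg(\lambda_s\omega w) = s\deg(\lambda\omega w) \quad \text{for all } w \in W.$$
Applying Lemma~\ref{lem:relative} to $\lambda_s$ and $\omega - \lambda_s\eta_s$ gives $\deg(\omega^2) \ge -\|\eta_s\|_s^2$.

For $y \in \mathcal{Y}$, the class $\lambda_s^2 - s\lambda y$ is a sum of products of two nef classes, so $-s\deg(\lambda y\eta_s^2) \le \|\eta_s\|_s^2$. By the Cauchy--Schwarz inequality for the semidefinite forms $-s\deg(\lambda yvw)$,
$$\|\eta_s\|_s^2 = -\sum_y s\deg(\lambda yw_y\eta_s) \le \|\eta_s\|_s \sum_y \big({-s}\deg(\lambda yw_y^2)\big)^{1/2}.$$
So $\|\eta_s\|_s$ tends to $0$ as $s \to 0$.
\end{proof}

Let $\overline{W}$ be the quotient of $W$ by the radical of the semidefinite form $(v,w) = -\deg(\ell^2vw)$. It is a Euclidean space. For $y \in \mathcal{Y}$, the forms $-\deg(\ell yvw)$ and $-\deg(\ell y'vw)$ are positive semidefinite, and their sum is $(v,w)$. They therefore descend to $\overline{W}$. Define a self-adjoint operator $P_y$ on $\overline{W}$ by
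$$(P_yv, w) = -\deg(\ell yvw).$$
We have $0 \le P_y \le 1$ and $P_y + P_{y'} = 1$.

\begin{proposition}\label{prop:projections}
The operators $P_y$ are commuting orthogonal projections, and
\begin{equation}\label{eq:product}
\deg(yzvw) = -(P_yv, P_zw) \quad \text{for all } y, z \in \mathcal{Y} \text{ and } v, w \in W.
\end{equation}
\end{proposition}

\begin{proof}
Let $a \in W$ be a lift of $P_yv$, and set $\omega = yv - \ell a$. By the definition of $P_y$, we have $\omega \in \Omega$. Using \eqref{eq:idempotent},
$$\deg(\omega^2) = \deg(yv\omega) = \deg(\ell yv^2) - \deg(\ell yva) = -((P_y - P_y^2)v, v).$$
The operator $P_y - P_y^2$ is positive semidefinite, so Lemma~\ref{lem:nef} forces this quantity to vanish. As $v$ was arbitrary, $P_y^2 = P_y$. Moreover, the intersection form is positive semidefinite on $\Omega$ and $\deg(\omega^2) = 0$, so $\omega$ is orthogonal to $\Omega$.

Let $b \in W$ be a lift of $P_zw$, and set $\omega' = zw - \ell b \in \Omega$. Then
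$$\deg(yzvw) = \deg((\omega + \ell a)(\omega' + \ell b)) = \deg(\ell^2ab) = -(P_yv, P_zw).$$
The left-hand side is symmetric in $y$ and $z$, so $P_y$ and $P_z$ commute.
\end{proof}

\subsection{Realization and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Clearly (1) implies (2). Assume (2), and use the notation above. Set $e = 2h - \ell$, so $e = u_y + u_{y'} \in W$ for each $y \in \mathcal{Y}$. By Lemma~\ref{lem:relations}, $ye = yu_y = \ell u_y$. Therefore $P_ye = u_y$ in $\overline{W}$. For $\sigma \in \{0,1\}^m$, set
$$P_\sigma = P_{y_{1,\sigma_1}} \dotsb P_{y_{m,\sigma_m}} \quad \text{and} \quad \nu(\sigma) = (P_\sigma e, e).$$
By Proposition~\ref{prop:projections}, the $P_\sigma$ are mutually orthogonal projections, and $P_{y_{i,\epsilon}}$ is the sum of those with $\sigma_i = \epsilon$. In particular, $\nu \ge 0$.

Let $z_k = y_{i_k,\epsilon_k}$ for $k = 1, \dotsc, 4$. Because $h$ kills each $u_{z_k}$, we have $z_1z_2z_3z_4 = h^4 + z_1z_2u_{z_3}u_{z_4}$. By \eqref{eq:product},
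$$\deg(z_1z_2z_3z_4) = 1 - (P_{z_1}P_{z_2}P_{z_3}P_{z_4}e, e) = 1 - \sum_{\sigma \,:\, \sigma_{i_k} = \epsilon_k \text{ for all } k} \nu(\sigma).$$
So the coefficients of $q_\mu$ and $q_\nu$ agree on monomials which do not involve $t_0$. They agree on the other monomials by definition. This proves (3).

Assume (3). The polynomial $q_\mu$ determines $\sum_\sigma \mu(\sigma)$, so $\sum_\sigma \nu(\sigma) \le 8^{-m}$. Set $s_\sigma = \nu(\sigma)^{1/4}$. By H\"older's inequality, $\sum_\sigma s_\sigma \le 1$. Choose a loopless matroid of rank $5$ with $2^m$ distinct flats $H_\sigma$ of rank $4$, for example a large uniform matroid. By \eqref{dHR}, every monomial of degree $4$ in $h_E$ and the $h_{H_\sigma}$ has degree $1$, except that $\deg(h_{H_\sigma}^4) = 0$. Therefore
\begin{equation}\label{eq:points}
\deg\Big(\big(c\,h_E - \sum_\sigma c_\sigma(h_E - h_{H_\sigma})\big)^4\Big) = c^4 - \sum_\sigma c_\sigma^4
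\end{equation}
for all real $c$ and $c_\sigma$. Set $h = h_E$ and $y_{i,\epsilon} = h_E - \sum_{\sigma_i = \epsilon} s_\sigma(h_E - h_{H_\sigma})$. These are convex combinations of $h_E$ and the $h_{H_\sigma}$, so they are nef. By \eqref{eq:points}, their volume polynomial is $q_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NP}]
For $S \subseteq [m]$ with $1 \le |S| \le 4$, set $\chi_S(\sigma) = (-1)^{\sum_{i \in S} \sigma_i}$. Let $\Pi$ be the convex hull of the vectors $(\chi_S(\sigma))_S$ for $\sigma \in \{0,1\}^m$. Given a rational vector $\xi = (\xi_S)_S$, set
$$\mu(\sigma) = 16^{-m}\Big(1 + \sum_S \xi_S\chi_S(\sigma)\Big).$$
Then $\sum_\sigma \mu(\sigma) = 8^{-m}$ and $\sum_\sigma \mu(\sigma)\chi_S(\sigma) = 8^{-m}\xi_S$. These moments determine $q_\mu$, which can be computed from $\xi$ in polynomial time. By Theorem~\ref{thm:moments}, $q_\mu \in \mathcal{S}$ if and only if $\xi \in \Pi$. So a membership oracle for $\mathcal{S}$ gives one for $\Pi$.

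The polytope $\Pi$ lies in the cube defined by $|\xi_S| \le 1$. It contains every $\xi$ with $\sum_S |\xi_S| \le 1$, as $\mu$ is then nonnegative. For a convex body with given inner and outer balls, a membership oracle allows one to maximize a linear function, up to any given rational error, in polynomial time \cite[Section 4.3]{GLS}. The size of a maximum cut in a graph $G$ on $[m]$ is an integer, and it is the maximum of $\sum_{ij \in G} (1 - \xi_{\{i,j\}})/2$ on $\Pi$. So we can compute it in polynomial time using the oracle. Computing it is NP-hard.
\end{proof}

\begin{remark}
By \eqref{eq:points}, deleting the last term of $f_4$ gives a volume polynomial of a matroid. It is also a volume polynomial of the blow-up of $\mathbb{P}^4$ at two points. There, the classes $u$ and $z$ in Proposition~\ref{prop:violation} are multiples of the two exceptional divisors, so $uz = 0$. The Lorentzian condition allows $\langle u^2z^2 \rangle$ to become negative, and (HR$_2$) does not.
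\end{remark}

\end{document}
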